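# Quantum fluctuations destroy order under locally constrained disorder in Rydberg atom arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** To first order, random displacements of the atoms in a Rydberg array act as a random field that sums to zero locally. It has been proposed that such disorder escapes the Imry–Ma argument, leaving an ordered phase and a new critical point in low dimensions. We prove that the locally constrained Ising chain has no long-range order at any nonzero transverse field, however weak the disorder. The same holds in two dimensions at almost every transverse field. We also determine how the order is lost, both in this chain and in the Rydberg chain linearized in the displacements. At weak drive $\Omega$ the ground state breaks into domains whose walls converge to extrema of a Brownian motion. The mean domain length is proportional to $\Omega^{-4}$, with an explicit prefactor.

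---

Tweezer arrays of Rydberg atoms realize the quantum Ising transition between a paramagnet and a period-two density wave [1]. The atoms never sit exactly at their intended positions, and the resulting randomness affects both the dynamics [2] and the critical behavior [3,4].

An ordinary random field destroys Ising order in dimensions $d\le2$ [5]. This is a theorem for classical [6] and quantum [7] systems. Li, Zhou, Chen, Li and Wang [4] observed that small displacements couple instead to the *gradient* of the order parameter, so that the field acting on a flipped domain reduces to a boundary term. They concluded that an ordered phase survives, with a boundary running from the clean critical point to a new classical fixed point. In their picture, only terms of second order in the displacements spoil this phase diagram.

The theorems of Refs. [6,7] do not decide the question. They control the spatial average of the observable coupled to the disorder, which vanishes trivially for a gradient. The closest earlier work is by Schwartz, Villain, Shapir and Nattermann [8]. They argued perturbatively that *thermal* fluctuations turn anticorrelated random fields into uncorrelated ones, while the classical ground state stays ordered.

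Here we show that the quantum counterpart of their mechanism removes the proposed ordered phase, even when the local constraint is exact. The proof is nonperturbative in both the drive and the disorder. We then compute the length beyond which order is lost. Full proofs are in the Supplemental Material.

*Model.—* The locally constrained model of Ref. [4] on $\mathbb Z^d$ is

$$H=-J\sum_{\langle ij\rangle}Z_iZ_j-\Gamma\sum_iX_i+\sum_{i,\alpha}h_{i\alpha}(Z_i-Z_{i+e_\alpha}),\tag{1}$$

with $J>0$. The $h_{i\alpha}$ are independent, with a common density that is positive on an interval and zero outside it. The standard example is the uniform law on $[-w,w]$. The last term equals $-\sum_ib_iZ_i$, where $b_i(h)=\sum_\alpha(h_{i-e_\alpha,\alpha}-h_{i\alpha})$. At $\Gamma=0$ and $w<J$, every broken bond costs at least $2(J-w)$, so the ground state is ordered.

We also treat the linearized Rydberg chain used in the numerics of Ref. [4],

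$$H_R=\frac\Omega2\sum_iX_i-\Delta\sum_in_i+\sum_i\sum_{l=1}^{l_0}V_{i,i+l}\,n_in_{i+l},\qquad V_{i,i+l}=V_l\Big[1+\frac{6(u_i-u_{i+l})}{la}\Big].\tag{2}$$

Here $V_l=C_6/(la)^6$, and the displacements $u_i$ are independent and uniform on $[-\delta a,\delta a]$. We set $Z_i=(-1)^i(2n_i-1)$, $\Gamma=\Omega/2$ and $\Delta'=\Delta-\sum_{l\,\rm even}V_l$. To ensure classical order we assume

$$V_1\Big(1-\frac{12\,\delta a}{a}\Big)\ge\Delta',\qquad \tau_0\equiv\frac{\Delta'}2-\sum_{l\,\rm even}V_l\Big(\frac l2+\frac{12\,\delta a}a\Big)>0 .\tag{3}$$

The parameters of Ref. [4], $C_6=1.5^6$ and $\Delta=a=1$, satisfy Eq. (3) for every cutoff $l_0$ and every $\delta a\le0.05$.

*Ordered Phase.—* Consider Eq. (1) in a cube $\Lambda$, with the outside spins frozen to $\pm1$. Let $E^\pm_\Lambda(b)$ be the ground-state energies and $m^\pm_{\Lambda,i}(b)$ the magnetizations. The boundary influence

$$\theta_{\Lambda,i}=m^+_{\Lambda,i}-m^-_{\Lambda,i}=\frac{\partial (E^-_\Lambda-E^+_\Lambda)}{\partial b_i}\tag{4}$$

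decreases to a limit $\theta_i\ge0$ as $\Lambda$ grows. We write $M_B=|B|^{-1}\sum_{i\in B}Z_i$ and denote disorder averages by an overline.

**Theorem 1.** *Let $\Gamma>0$. In $d=1$, almost surely $\theta_i=0$ for all $i$. Moreover, $\overline{\langle M_\Lambda^2\rangle}\to0$ as $\Lambda\to\mathbb Z^d$, for plus, minus, free or periodic boundary conditions. The same holds in $d=2$ whenever the ground-state energy density $e_0$ of the clean model is twice differentiable in $J$.*

Since $e_0$ is concave, the condition in $d=2$ holds for almost every $\Gamma/J$. It does not involve the disorder, and it can fail only at a singularity of the clean model.

The proof has three steps. First, an Aizenman–Wehr argument shows that $\theta_i$ is a constant $c$. If $c>0$, the two phases therefore coexist for *every* allowed disorder pattern, however atypical.

Second, let $m$ be the clean spontaneous magnetization. A field on a single site pushes $\theta_i$ strictly below $2m$ at that site. This requires $\Gamma>0$, because a classical ground state does not respond to a weak field.

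Third, we place dilute impurity fields in a weak compensating background. Coexistence forces $\theta_i\approx2m$ in the background. By Eq. (4), the impurities then split the energies of the two phases by more than a boundary can supply, which is a contradiction.

*Disordered Fixed Point.—* By Theorem 1, the classical transition at $w=J$ is not the endpoint of a line of ordering transitions. We now describe how the drive destabilizes the classical ordered state.

Let $D_i^\pm$ be the classical cost of flipping spin $i$ in the uniform state $Z=\pm1$. Virtual flips lower the two energies by $\Gamma^2/D_i^\pm$, which amounts to a longitudinal field

$$f_i=\frac{\Gamma^2}2\Big(\frac1{D_i^+}-\frac1{D_i^-}\Big).\tag{5}$$

Let $\tau$ be the lowest classical energy of a wall between the two uniform states, over all allowed disorder (Sec. VI A). Define

$$\sigma^2=\lim_{N\to\infty}\frac1N{\rm Var}\sum_{i=1}^Nf_i,\qquad \xi=\frac{\tau^2}{\sigma^2}\propto\Gamma^{-4}.\tag{6}$$

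**Theorem 2.** *Take the chain (1) with uniform disorder and $0<w<J$, or the Rydberg chain (2) with $\delta a>0$ and Eq. (3). Use plus boundary conditions.*

*(a) The generated field is unconstrained: $\sigma>0$.*

*(b) Fix $K>0$ and let $N=\lceil K\xi\rceil$. As $\Gamma\to0$, the ground-state profile $x\mapsto\langle Z_{\lceil x\xi\rceil}\rangle$ converges in law in $L^1[0,K]$ to the almost surely unique minimizer $s_*$ of*

$$\mathcal E(s)=\#\{\text{jumps of }s\}-\int_0^Ks\,dW .\tag{7}$$

*Here $W$ is a standard Brownian motion, and $s$ ranges over $\pm1$-valued step functions equal to $+1$ outside $[0,K]$.*

*(c) $\lim_{\Gamma\to0}\limsup_{N\to\infty}\overline{\langle M_{[1,N]}^2\rangle}=0$, although $M^2_{[1,N]}=1$ at $\Gamma=0$.*

Equation (7) is the zero-temperature limit of the *ordinary* random-field Ising chain [9,10]. Away from the ends, the walls of $s_*$ are the alternating extrema of $W$ separated by height differences of at least one. These form a stationary renewal process with mean spacing one [11]. Thus $\xi$ is asymptotically the mean domain length.

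*Disorder-driven Scaling Laws.—* For Eq. (1), $\tau=2(J-w)$ and $D_i^\pm=4J\pm2b_i$, so

$$f_i=-\frac{\Gamma^2b_i}{2(4J^2-b_i^2)}=-\frac{\Gamma^2}{8J^2}\,b_i-\frac{\Gamma^2}{32J^4}\,b_i^3-\cdots .$$

The sum of the $b_i$ telescopes, but the sum of their cubes does not. At weak disorder,

$$\xi\simeq\frac{7680\,J^{10}}{\Gamma^4w^6}.\tag{8}$$

In the Rydberg chain the constraint already fails at second order. For $l_0=1$ we have $\tau=\Delta/2$, and at weak disorder

$$\xi\simeq\frac{5\,\Delta^2(2V_1-\Delta)^6}{324\,\Omega^4V_1^4}\Big(\frac a{\delta a}\Big)^4 .\tag{9}$$

For the parameters above and $\delta a/a=0.05$, Eq. (9) gives about $10^7(\Delta/\Omega)^4$ sites. This is consistent with the apparent phase boundary that Ref. [4] located using chains of tens of atoms.

*Pseudo-criticality.—* This paragraph is a scaling argument, not a proof. Write $\mathfrak h$ for the disorder strength. Suppose the generated field remains of order $\mathfrak h^3$ in Eq. (1), and $\mathfrak h^2$ in Eq. (2), up to the clean critical point. A random field has scaling exponent $11/8$ there. The scaling variables are then $\mathfrak hN^{11/24}$ and $\mathfrak hN^{11/16}$. Both grow faster than the variable $\mathfrak hN^{3/8}$ of Ref. [4], so gradient scaling should be a finite-size regime even when the bare constraint is exact.

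*Conclusion and Discussion.—* A local constraint protects Ising order in low dimensions only in the classical limit. Suppressing the second-order displacement terms cannot restore the proposed phase diagram, because the drive regenerates a random field.

Two gaps remain. In $d=2$ we have not treated a null set of couplings. For the Rydberg Hamiltonian we have proved that the order parameter tends to zero as $\Omega\to0$, but not that it vanishes exactly at fixed $\Omega$.

---

# Supplemental Material

## I. Correlation inequalities

Sections I–V concern Eq. (1) with $\Gamma>0$. Finite-volume ground states are unique by the Perron–Frobenius theorem. By Trotter's formula, their $Z$-correlations are limits of those of classical Ising ferromagnets. The following classical inequalities therefore carry over.

**FKG and Griffiths** [12]. Expectations of increasing functions increase with the fields and the boundary spins. Hence $m^+_{\Lambda,i}\downarrow m_i^+$ and $m^-_{\Lambda,i}\uparrow m^-_i$ as $\Lambda$ grows. Put $m=m_0^+(b=0)$. For $b\ge0$ and plus boundary conditions, $\langle Z_iZ_j\rangle\ge m^2$.

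**Lebowitz** [13]. With plus boundary conditions, let $\langle\cdot\rangle$ refer to the field $|b|$ and $\langle\cdot\rangle'$ to the field $b$. Then

$$\epsilon_{jk}\equiv\langle Z_jZ_k\rangle-\langle Z_jZ_k\rangle'\ge\big|\langle Z_iZ_k\rangle\langle Z_iZ_j\rangle'-\langle Z_iZ_j\rangle\langle Z_iZ_k\rangle'\big|.\tag{S1}$$

**Ding–Song–Sun** [14]. In a finite classical ferromagnet, the difference between the plus and minus expectations of a spin is largest when all external fields vanish. Adding a field $v$ to that one spin changes its expectation from $x$ to $\tanh(v+\operatorname{artanh}x)$. Optimizing over $v$ and taking limits gives, for every $b$,

$$\operatorname{artanh}m_i^+(b)-\operatorname{artanh}m_i^-(b)\le2\operatorname{artanh}m .\tag{S2}$$

We also use a standard sum-rule bound. Add $-yM_B$ to $H$, and let $\omega_n$ be the excitation energies. Then

$$\partial_y\langle M_B\rangle=2\sum_{n>0}\frac{|\langle n|M_B|0\rangle|^2}{\omega_n},\qquad \sum_{n>0}\omega_n|\langle n|M_B|0\rangle|^2=\tfrac12\langle[M_B,[H,M_B]]\rangle\le\frac{2\Gamma}{|B|}.$$

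The Cauchy–Schwarz inequality yields

$$\big(\langle M_B^2\rangle-\langle M_B\rangle^2\big)^2\le\frac\Gamma{|B|}\,\partial_y\langle M_B\rangle .\tag{S3}$$

## II. Rigidity of the boundary influence

Shifting all $h_{i\alpha}$ by a constant leaves $b$ unchanged. We may therefore assume that their support contains an interval $[-w,w]$.

**Lemma 1.** *For $d\le2$ there is a constant $c$ such that $\theta_i=c$ almost surely. Furthermore, $\theta_{\Lambda,i}(b(h))\ge c$ for every cube $\Lambda$, every $i\in\Lambda$, and every $h$ with entries in $[-w,w]$.*

*Proof.* We adapt the method of Refs. [6,7]. For $h,h'$ differing on finitely many bonds, with fields $b,b'$, define

$$G(h,h')=\lim_{\Lambda}\big[(E^-_\Lambda-E_\Lambda^+)(b)-(E^-_\Lambda-E_\Lambda^+)(b')\big]=\int_0^1\sum_i(b_i-b_i')\,\theta_i\big(b'+t(b-b')\big)\,dt .$$

This function is translation covariant, and $G(h,h')+G(h',h'')=G(h,h'')$.

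For a cube $Q$, let $h_Q$ denote the variables on bonds with both ends in $Q$. Let $h^Q$ be $h$ with those variables set to zero. Removing the couplings $J$ on the $|\partial Q|$ bonds that leave $Q$ changes each of the four energies by at most $J|\partial Q|$, and makes their combination vanish. Hence

$$|G(h,h^Q)|\le4J|\partial Q| .\tag{S4}$$

Let $\psi(h_Q)$ have mean zero and satisfy $|\psi|\le1$. Let $g$ be the average of $\psi\,G(h,h^Q)$ over $h_Q$ alone. We claim that $\bar g=0$.

Tile a cube $R$ with $n^d$ translates $Q_k$ of $Q$, and let $\psi_k,g_k$ be the corresponding translates. Let $\mathbb E_\lambda$ be the disorder average with the extra weight $\prod_k(1+\lambda\psi_k)$, and put $F(\lambda)=\mathbb E_\lambda G(h,h^R)$. The difference $G(h,h^R)-G(h,h^{Q_k})$ does not depend on $h_{Q_k}$, so

$$F'(\lambda)=\sum_k\mathbb E_\lambda\, g_k .$$

Fix $A>0$. For $0\le\lambda\le An^{-d/2}$, the weight has second moment at most $e^{A^2}$. By the ergodic theorem, $n^{-d}\sum_kg_k\to\bar g$ in mean square. Cauchy–Schwarz then gives $F'(\lambda)=n^d(\bar g+o(1))$, uniformly on this range. Integrating and using Eq. (S4) for $R$,

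$$An^{d/2}\,|\bar g+o(1)|\le8J|\partial Q|\,n^{d-1}.$$

Since $d\le2$ and $A$ is arbitrary, $\bar g=0$.

As $\psi$ was arbitrary, the conditional mean of $G(h,h^Q)$ given $h_Q$ is almost surely constant. It is also Lipschitz, so it is constant on the support. Differentiating with respect to the variable on a bond $\langle ij\rangle$ shows that $\theta_i-\theta_j$ has zero conditional mean given $h_Q$. Letting $Q\to\mathbb Z^d$, martingale convergence gives $\theta_i=\theta_j$ almost surely. By ergodicity, the common value is a constant $c$.

Finally, $\theta_{\Lambda,i}\ge\theta_i=c$ almost surely, and $\theta_{\Lambda,i}$ is a continuous function of finitely many variables. The inequality therefore holds on their whole support. ∎

## III. Response to an impurity

Let $\mathbf 1_x$ be the unit field at site $x$.

**Lemma 2.** *If $m>0$ and $t>0$, then $\theta_0(t\mathbf 1_0)<2m$.*

*Proof.* For $0\le t'\le t$, comparison with a single spin gives

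$$0\le m^+_{\Lambda,0}(t'\mathbf 1_0)\le\mu\equiv\frac{2dJ+t}{\sqrt{(2dJ+t)^2+\Gamma^2}}<1 .$$

Equation (S3) with $B=\{0\}$ then gives $m_0^+(t\mathbf 1_0)\ge m+t(1-\mu^2)^2/\Gamma>m$.

Suppose $\theta_0\ge2m$. Then $[m_0^-,m_0^+]$ has length at least $2m$ and differs from $[-m,m]$. The integral of $(1-x^2)^{-1}$ over it strictly exceeds the integral over $[-m,m]$. This contradicts Eq. (S2). ∎

## IV. Local order under a weak perturbation

Fix an integer $K\geq1$. For a large odd integer $q$, set

$$\rho=q^2,\qquad r=q^3,\qquad L=Kr^d .$$

Let $\Lambda$ be a cube of side $L$, tiled by blocks $B$ of side $\rho$. Constants $C$ do not depend on $q$.

**Lemma 3.** *Assume $m>0$ and, if $d=2$, the condition on $e_0$ in Theorem 1. Suppose $\sum_{i\in\Lambda}|b_i|\le C|\Lambda|r^{-d}$. For either boundary sign, the average over blocks of $\max(m^2-\langle M_B^2\rangle,0)$ tends to zero as $q\to\infty$, uniformly in $b$.*

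A global spin flip reduces the claim to plus boundary conditions.

*Proof for $d=1$.* Here $m>0$ means $\Gamma<J$ [15]. A Jordan–Wigner transformation of the $L+1$ bond variables gives Majorana operators with $Z_eZ_{e+1}=i\alpha_e\beta_e$ and $X_{e+1}=i\beta_e\alpha_{e+1}$. The clean Hamiltonian becomes

$$H_0=-i\sum_{e,f}A_{ef}\alpha_e\beta_f ,$$

where $A_{ee}=J$, $A_{e+1,e}=-\Gamma$, and all other entries vanish. The singular values of $A$ lie in $[J-\Gamma,J+\Gamma]$.

Put $P=(AA^T)^{1/2}$, $O=P^{-1}A$, $\tilde\beta=O\beta$ and $c_e=(\alpha_e-i\tilde\beta_e)/2$. The matrix $O$ is orthogonal, and

$$H_0-E_0=2\sum_{e,f}P_{ef}c_e^\dagger c_f\ge2(J-\Gamma)\sum_ec_e^\dagger c_e .$$

Since $\det O=1$, the vacuum has the physical parity and is the clean ground state. Expanding $P^{-1}$ in powers of the tridiagonal matrix $1-AA^T/(J+\Gamma)^2$ shows that $|O_{ef}|\le Ce^{-|e-f|/C}$.

In the ground state with field $b$, the variational principle gives $\langle H_0\rangle-E_0\le2\sum|b_i|$. Let $\nu_B$ be the expected number of fermions within distance $\rho$ of $B$. The block average of $\nu_B$ is then $O(\rho/r)$.

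For $i<j$ in $B$, write $Z_iZ_j=\prod_{e=i}^{j-1}i\alpha_e\beta_e$. Truncate each sum $\beta_e=\sum_fO_{fe}\tilde\beta_f$ to that neighborhood of $B$. This changes the product by at most $C\rho e^{-\rho/C}$ in norm.

The truncated product is even, has norm at most one, and involves only modes in the neighborhood. Projected onto the subspace where those modes are empty, it equals its vacuum expectation. The complementary subspace has probability at most $\nu_B$. Using the Griffiths bound in the vacuum,

$$\langle Z_iZ_j\rangle\ge m^2-4\sqrt{\nu_B}-C\rho e^{-\rho/C}.$$

Average over $i,j$ and over blocks, and use $\rho/r\to0$. ∎

*Proof for $d=2$.* For couplings near $J$, both $E^+_\Lambda(b)/|\Lambda|$ and $E^+_\Lambda(|b|)/|\Lambda|$ are concave in the coupling and lie within $Cr^{-2}$ of $e_0$. By assumption, $|e_0(J+v)-e_0(J)-ve_0'(J)|\le Cv^2$ for small $v$. Difference quotients with $v=\pm1/r$ show that both derivatives at $J$ lie within $C/r$ of $e_0'(J)$. Their difference is the sum of the nonnegative bond quantities $\epsilon_{jk}$ divided by $|\Lambda|$, so

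$$\sum_{\langle jk\rangle}\epsilon_{jk}\le C|\Lambda|/r .\tag{S5}$$

The ratio $\langle Z_iZ_j\rangle'/\langle Z_iZ_j\rangle$ equals one at $j=i$. By Eq. (S1) and the Griffiths bound, it changes by at most $\epsilon_{jk}/m^4$ when $j$ moves to a neighbor $k$. Hence

$$\langle Z_iZ_j\rangle'\ge m^2-m^{-4}\sum_{e\in\text{path}}\epsilon_e .$$

For $i,j\in B$, take the path that runs first horizontally and then vertically. Each bond is used by at most $\rho^3$ of the $\rho^4$ pairs. Therefore

$$\langle M_B^2\rangle'\ge m^2-m^{-4}\rho^{-1}\sum_{e\subset B}\epsilon_e .$$

By Eq. (S5), the block average of the last term is $O(\rho/r)$. ∎

## V. Proof of Theorem 1

Suppose that $c>0$ in Lemma 1. Taking $h=0$ there gives $m>0$.

**The pattern.** Let $t_0=w/4$. By Lemma 2 and continuity, there are $\eta>0$, $\kappa\in(0,w/4]$ and a cube $Q_0$ such that

$$\theta_{Q_0,0}(b)\le2m-3\eta\quad\text{whenever}\quad\max_{i\in Q_0}|b_i-t_0\mathbf 1_0(i)|\le2\kappa .\tag{S6}$$

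Fix an integer $K>4dJ/(\eta\kappa)$ and use the geometry of Sec. IV. Tile $\Lambda$ also by cubes of side $r$. Their centers form a set $\mathcal I$ with $|\mathcal I|=|\Lambda|r^{-d}=KL^{d-1}$. On $\Lambda$, consider the field

$$b=t\Big(\sum_{x\in\mathcal I}\mathbf 1_x-r^{-d}\Big)+\sum_B\frac{y_B}{\rho^d}\mathbf 1_B .$$

Here $t\in[t_0,t_0+\kappa]$, and the $y_B$ are independent and uniform on $[0,y_*]$, with $y_*=w\rho^d/(2L)$.

This field is allowed. Its first part sums to zero in each $r$-cube, so it is produced by bond variables of size at most $t\le w/2$ on a spanning tree of that cube. Its second part is at most $w/(2L)$ per site, so partial sums along rows produce it with bond variables of size at most $w/2$. Thus $b=b(h)$ on $\Lambda$, with all $|h_{i\alpha}|\le w$. Lemma 1 gives $\theta_{\Lambda,i}\ge c$. The hypothesis of Lemma 3 also holds.

**The background.** Put $a^\pm_B=\langle M_B\rangle^\pm$. The limits below are taken as $q\to\infty$, in probability over the $y_B$ and a uniformly chosen block. They are uniform in $t$.

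Integrating Eq. (S3) over $y_B$ gives

$$\mathbb E_y\big(\langle M_B^2\rangle^\pm-(a_B^\pm)^2\big)^2\le\frac{2\Gamma}{\rho^dy_*}=\frac{4\Gamma K}{wq^d}\to0 .$$

Together with Lemma 3, this yields $|a_B^\pm|\ge m-o(1)$.

For the reverse bound, fix a cube $Q$ centered at the origin. For all but a vanishing fraction of sites $i$, the cube $Q+i$ lies in $\Lambda$ and contains no impurity. On such cubes $b\to0$ uniformly. FKG then bounds $|m^\pm_{\Lambda,i}|$ by $m^+_{Q,0}(0)+o(1)$. Letting $Q$ grow gives $|a_B^\pm|\le m+o(1)$.

So each of $a^+_B$ and $a^-_B$ is close to $m$ or to $-m$. Since $a_B^+-a_B^-\ge c$, their difference tends to $2m$. Hence

$$\mathbb E_y\,\frac1{|\Lambda|}\sum_{i\in\Lambda}\theta_{\Lambda,i}\to2m .$$

**The contradiction.** For large $q$, FKG and Eq. (S6) give $\theta_{\Lambda,x}\le2m-3\eta$ at every impurity $x$. By Eq. (4),

$$\frac d{dt}\mathbb E_y(E^-_\Lambda-E^+_\Lambda)=\mathbb E_y\Big[\sum_{x\in\mathcal I}\theta_{\Lambda,x}-r^{-d}\sum_{i\in\Lambda}\theta_{\Lambda,i}\Big]\le-2\eta|\mathcal I| .$$

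On the other hand, $|E^-_\Lambda-E^+_\Lambda|\le2J|\partial\Lambda|=4dJ|\mathcal I|/K$. Integrating over $t$ gives $2\eta\kappa\le8dJ/K$, contrary to the choice of $K$. Hence $c=0$.

**Correlations.** Inversion combined with a global spin flip preserves the law of Eq. (1). Thus $\overline{m_i^+}=-\overline{m_i^-}$, and both vanish because $c=0$.

Let $p_i=(1+Z_i)/2$, and surround distant sites $i,j$ by fixed cubes. Under any of the stated boundary conditions, FKG places $\langle p_i\rangle$ and $\langle p_ip_j\rangle$ between their values with all spins outside these cubes frozen to minus and to plus. The bounds on $\langle p_ip_j\rangle$ factorize into independent random variables. As the cubes grow, the averaged bounds tend to $1/2$ and $1/4$, respectively. Therefore $\overline{\langle Z_iZ_j\rangle}\to0$ for sites far from each other and from the boundary. This gives $\overline{\langle M_\Lambda^2\rangle}\to0$. ∎

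## VI. Proof of Theorem 2

### A. The classical energy

Both chains have the form $H=\sum_i\varepsilon_i-\Gamma\sum_{i=1}^NX_i$, up to a constant. For Eq. (2) we first conjugate by $\prod_iZ_i$. Each $\varepsilon_i$ is a bounded function of the spins and disorder within a fixed distance $\ell$ of $i$, and it vanishes when those spins agree.

For Eq. (1), take $\varepsilon_i=J(1-Z_iZ_{i+1})+h_i(Z_i-Z_{i+1})$. For Eq. (2), summation by parts gives

$$\varepsilon_i=\frac{\Delta'}2(1-n_i-n_{i+1})+\sum_{l\,\rm odd}V_{i,i+l}n_in_{i+l}+\sum_{l\,\rm even}V_l\Big[\frac{6u_i}{la}n_i(n_{i+l}-n_{i-l})-\frac{(n_i-n_{i+l})^2}2\Big].$$

Let $H_{\rm cl}=\sum_i\varepsilon_i$, and let $\mathcal N$ count the walls, that is, the bonds with $Z_i\ne Z_{i+1}$. Every configuration with finitely many walls satisfies

$$H_{\rm cl}\ge\tau_0\,\mathcal N .\tag{S7}$$

For Eq. (1) this holds with $\tau_0=2(J-w)$. For Eq. (2), the first two terms contribute at least $\Delta'/2$ per wall, by Eq. (3). For even $l$, we have $n_i\ne n_{i+l}$ for at most $l\mathcal N$ sites, and $n_{i-l}\ne n_{i+l}$ for at most $2l\mathcal N$ sites. This gives the $\tau_0$ of Eq. (3).

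Define $\tau$ as the infimum of $H_{\rm cl}$ over allowed disorder and over configurations that are plus on the far left and minus on the far right.

Each model has a statistical symmetry exchanging plus and minus. It is a spin flip with $h\to-h$ for Eq. (1), and translation by one site for Eq. (2). In particular, the opposite wall has the same $\tau$.

### B. The variance: part (a) and Eqs. (8), (9)

For Eq. (1), $f_i$ is an antisymmetric function of $(h_{i-1},h_i)$. Its projection onto sums of one-variable functions telescopes. The remainders are orthogonal for different $i$. They are nonzero because $f_i$ is nonlinear in $h_{i-1}-h_i$. Hence $\sigma>0$.

For $b_i^3$, the remainder has variance $18\,\overline{h^2}\,\big(\overline{h^4}-\overline{h^2}^{\,2}\big)=8w^6/15$. Thus $\sigma^2\simeq\Gamma^4w^6/(1920J^8)$, which gives Eq. (8).

For Eq. (2), put $v_{il}=V_l[2+6(u_{i-l}-u_{i+l})/(la)]$. The flip cost is $\Delta-\sum_{l\,\rm even}v_{il}$ for an excited atom and $\sum_{l\,\rm odd}v_{il}-\Delta$ for an unexcited atom. So $D_i^+$ is affine in the even-site displacements alone, and $D_i^-$ in the odd-site ones. The sums $\sum1/D_i^+$ and $\sum 1/D_i^-$ are therefore independent.

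The first sum is strictly convex in each even-site displacement $u_j$. Its conditional mean given $u_j$ is thus nonconstant, with the same variance for all bulk $j$. The total variance is at least the sum of these variances, so $\sigma>0$.

For $l_0=1$, the leading term of $f_i$ that does not telescope is

$$\mp\frac{\Omega^2}8\,\frac{(6V_1/a)^2\,(u_{i-1}-u_{i+1})^2}{(2V_1-\Delta)^3}.$$

Sums of the squared differences along a sublattice have variance $4\overline{u^4}=4\,\delta a^4/5$ per term. This gives Eq. (9).

### C. Reduction to a classical problem

We use a local Schrieffer–Wolff transformation, as in Ref. [16]. Call an operator $T$ on an interval $I$ *padded* if it commutes with $Z_j$ on the $2\ell$ outermost sites at each end. The terms $-X_i$ are padded on suitable intervals. Commutators of padded operators are padded on the union of their intervals.

Let $\Pi^\pm$ project onto the uniform states of $I$, and put $\Pi=\Pi^++\Pi^-$ and $\Pi^\perp=1-\Pi$. Let $H_I$ be the sum of the $\varepsilon_i$ supported in $I$. On the range of $\Pi^\perp T\Pi$ the padding is uniform, so $H_I\ge\tau_0$ there, by Eq. (S7). For Hermitian $T$, define

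$$S_T=H_I^{-1}\Pi^\perp T\,\Pi-\text{h.c.}$$

This operator is bounded and padded, and it satisfies $[S_T,H_{\rm cl}]=-\Pi^\perp T\Pi-\Pi T\Pi^\perp$.

For $k=1,\dots,4$ in turn, conjugate by $\exp(\Gamma^k\sum_TS_T)$, where $T$ runs over the terms of order $\Gamma^k$. This replaces each such $T$ by $\Pi T\Pi+\Pi^\perp T\Pi^\perp$ and creates only padded terms of higher order. The Taylor remainder is bounded by nested commutators of local terms, so its norm is $O(\Gamma^5N)$. The total unitary $U$ obeys $\|UZ_iU^\dagger-Z_i\|\le C\Gamma$.

The term $\Pi^\perp T\Pi^\perp$ is bounded above and below by $\pm\|T\|$ times the number of walls in $I$. Because of the padding, $\Pi T\Pi=t^+\Pi^++t^-\Pi^-$ for two numbers $t^\pm$. Replacing $\Pi^\pm$ by $(1\pm Z_i)/2$, with $i$ the midpoint of $I$, makes an error of the same type. At first order $t^\pm=0$. At second order only a flip and its reversal contribute, giving $-\Gamma^2/D_i^\pm$.

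For $N=O(\Gamma^{-4})$ we obtain, after dropping a constant,

$$\mathcal F_-\le\frac{UHU^\dagger}\tau\le\mathcal F_+,\qquad\mathcal F_\pm=\frac1\tau\Big(H_{\rm cl}-\sum_i\tilde f_iZ_i\Big)\pm C\Gamma(\mathcal N+1).\tag{S8}$$

Here $\tilde f_i=f_i+\Gamma^3f_i^{(3)}+\Gamma^4f_i^{(4)}$, and end corrections are absorbed in the error term. The coefficients are bounded and have finite-range dependence. By the statistical symmetry, their means cancel over two consecutive sites.

### D. The scaling limit: part (b)

By the invariance principle for finitely dependent sequences, $W_\Gamma(x)=\tau^{-1}\sum_{i\le x\xi}\tilde f_i$ converges in law to $W$. The third- and fourth-order terms contribute only $O(\Gamma)$. We choose a coupling in which the convergence is uniform on $[0,K]$.

*Few walls.* By uniform convergence and the continuity of $W$, there is a $\zeta>0$ such that $W_\Gamma$ varies by less than $\tau_0/(2\tau)$ on intervals shorter than $\zeta$, for small $\Gamma$. At most $K/\zeta$ domains are longer than this. Equation (S7) then gives $\mathcal F_-\ge\tau_0\mathcal N/(4\tau)-C_W$, where $C_W$ depends only on $W$ and $K$. Configurations of bounded energy therefore have boundedly many walls, and their profiles have $L^1$-convergent subsequences.

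*Lower bound.* Let such profiles converge to $s$. Group the walls into clusters separated by more than $2\ell$ sites. The cluster energies add and are nonnegative. Each cluster that changes the sign costs at least $\tau$. The field term converges to $\int s\,dW$. Hence $\liminf\mathcal F_-\ge\mathcal E(s)$.

*Upper bound.* For any $\epsilon>0$, a wall of cost below $\tau+\epsilon$ is realized by a local disorder pattern of positive probability. With probability tending to one, such patterns occur for both orientations in every window of length $\sqrt\xi$. Moving the jumps of $s$ to these patterns gives $\limsup\min\mathcal F_+\le\mathcal E(s)$.

*Uniqueness.* The functional $\mathcal E$ has a minimizer, by the same compactness argument. Its minimum is concave in $W$. Wiener measure is quasi-invariant under adding multiples of $\min(x,x_0)$, so the minimum is almost surely differentiable in this direction for every rational $x_0$. Every minimizer $s$ has $-\int_0^{x_0}s$ equal to that derivative. The minimizer is therefore unique.

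It follows that $\min\mathcal F_\pm\to\mathcal E(s_*)$. Also, on profiles at any fixed $L^1$ distance from $s_*$, the function $\mathcal F_-$ exceeds this value by a fixed positive amount. By Eq. (S8), the rotated ground state satisfies $\langle\mathcal F_-\rangle\le\min\mathcal F_+$. Markov's inequality shows that it concentrates on profiles near $s_*$. Undoing $U$ changes each $\langle Z_i\rangle$ by $O(\Gamma)$, which proves (b).

### E. The infinite chain: part (c)

Write $\bar s=K^{-1}\int_0^Ks$. The renewal structure of the walls [9–11] gives $\bar s_*\to0$ in probability as $K\to\infty$.

Fix $A,\epsilon>0$. Adding the drift $\pm Ax/K$ to $W$ changes its law by $O(A/\sqrt K)$ in total variation. The corresponding minimizers $s^\pm$ therefore also satisfy $\bar s^\pm\to0$ in probability. Their minimality gives, for every $s$,

$$\mathcal E(s)\mp A\bar s\ge\mathcal E(s_*)-A|\bar s^\pm| .$$

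Apply Sec. VI D to $\mathcal F_-\mp AM$, and use $|M|\ge M^2$ and $\|UM^2U^\dagger-M^2\|\le C\Gamma$. Take $K$ large and then $\Gamma$ small. With probability at least $1-\epsilon$, a segment $p$ of even length about $K\xi$, with plus boundary conditions and ground energy $E_p$, obeys the operator inequality

$$H_p-E_p\ge A\tau\,(M_p^2-2\epsilon).$$

Cut a long chain into such segments. Each cut changes the Hamiltonian by at most a constant $C$, independent of $K$ and $\Gamma$. In the true ground state, $\langle H_p-E_p\rangle$ is therefore at most $2C$ on average over segments. By convexity,

$$\limsup_{N\to\infty}\overline{\langle M_{[1,N]}^2\rangle}\le3\epsilon+\frac{2C}{A\tau}.$$

Since $A$ and $\epsilon$ are arbitrary, (c) follows. ∎
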